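\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Nm}{\mathbb{N}}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\two}{\mathrm{II}}
\newcommand{\phg}{\mathrm{phg}}
\newcommand{\adj}{I_0^\sharp}
\newcommand{\foot}{\pi_{\mathrm f}}
\renewcommand{\Re}{\operatorname{Re}}

\title{An elementary proof of the boundary expansions of the X-ray transform and its adjoint on manifolds with strictly convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Mazzeo and Monard on the action of the geodesic X-ray transform and the backprojection operator on polyhomogeneous functions. In suitable coordinates near the glancing set, the orbits of the geodesic flow are the parabolas $\rho+s^2=\mathrm{const}$, where $\rho$ is the distance to the boundary. Taylor's formula then reduces the backprojection to the integral $\int(\rho+s^2)^{z-1/2}\,ds$, which the binomial series evaluates. The sharp index sets, the creation and cancellation of logarithms, and the leading coefficients are all read off from this one series. We also correct a power of $2$ in the leading coefficients.
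\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This article derives the boundary expansions of the geodesic X-ray transform and of its adjoint, due to Mazzeo and Monard \cite{MM}, by elementary calculus.

We first fix the setting. Let $(M,g)$ be a compact Riemannian manifold of dimension $d\ge2$, with inward unit normal $\nu$ along $\partial M$ and unit sphere bundle $\pi\colon SM\to M$. Put
\[
\partial_\pm SM=\{(x,v)\in\partial SM:\ \pm g(v,\nu)\ge0\},\qquad
\partial_0SM=\partial_+SM\cap\partial_-SM=S(\partial M).
\]
We assume that $\partial M$ is strictly convex, that is, $\two(y,w):=-g(\nabla_w\nu,w)$ is positive on the glancing set $\partial_0SM$. We also assume that $M$ is non-trapping, so that the geodesic flow $\varphi_t(x,v)$ leaves $SM$ at a finite time $\tau(x,v)$. The entry vector of the geodesic through $(x,v)$ is $\foot(x,v)=\varphi_{-\tau(x,-v)}(x,v)$. The scattering relation $\alpha$ is the involution of $\partial SM$ which exchanges the entry and exit vectors of each geodesic. Given a weight $\phi\in C^\infty(SM)$, the two operators of interest are
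\begin{align*}
I^\phi f(x,v)&=\int_0^{\tau(x,v)}(\phi f)(\varphi_t(x,v))\,dt, && (x,v)\in\partial_+SM,\\
\adj\psi(x)&=\int_{S_xM}\psi(\foot(x,v))\,dS_x(v), && x\in M.
\end{align*}
For $\phi\equiv1$ and $f$ a function on $M$, the first is the X-ray transform $I_0$. The second is its adjoint, the backprojection.

The following works on their boundary behavior are the closest to ours.
\begin{itemize}
\item Pestov and Uhlmann \cite{PU} used the theory of folds to show that $\psi\circ\foot$, and hence $\adj\psi$, is smooth when $\psi$ has a smooth $\alpha$-invariant extension to $\partial SM$. The exit time near the glancing set is analyzed in \cite[\S3.2]{PSU}.
\item Mazzeo and Monard \cite{MM} found how $I^\phi$ and $\adj$ act on arbitrary polyhomogeneous terms, extending a result on the forward transform from \cite{MNP}; see also the survey \cite{Mo}. Their theorem on $\adj$ is the substantial one. To prove it, they write $\adj$ in terms of two $b$-fibrations in the sense of \cite{Me} and take a Mellin transform. They then continue a family of generalized Beta integrals meromorphically, locate zeros of each of its Taylor coefficients so as to cancel spurious poles, and compute a Sasaki volume factor.
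\item Hansen \cite{Ha} carried the Mellin method over to the Radon transform on the Euclidean ball. Eptaminitakis and Grebnev \cite{EG} obtained analogues in the asymptotically hyperbolic setting from the pullback and pushforward theorems. Expansions at infinity for the Euclidean dual Radon transform go back to Katsevich \cite{Ka}.
\end{itemize}

Our proof works directly with the integral over $S_xM$. Let $\rho$ be the distance to $\partial M$ and, for an almost glancing vector, let $r$ be the greatest depth reached by its geodesic. Then $r=\rho+s^2$ for a smooth function $s$, which can serve as a coordinate both along the geodesic and along the sphere $S_xM$. The length of the geodesic is $\sqrt r$ times a smooth positive function. Backprojecting a power of the length thus amounts to integrating a power of $\rho+s^2$ against a smooth amplitude, and Taylor's formula leaves only
\begin{equation}\label{eq:model}
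K_z(\rho):=\int_{\rho+s^2\le1}(\rho+s^2)^{z-1/2}\,ds
=\sum_{n\ge0}p_n\,\frac{\rho^z-\rho^n}{n-z},\qquad p_n=4^{-n}\binom{2n}{n}.
\end{equation}
A logarithm is created when $z$ equals one of the integers $n$. The coefficient of $\rho^z$ is the Beta function $B(-z,\frac12)$, whose zeros give the cancellation. Logarithmic inputs are obtained by differentiating in $z$. No $b$-fibration, blow-up, pushforward theorem, Mellin transform or Sasaki volume is needed, and no result of the works above is assumed.

The individual tools are classical. The coordinate $s$ comes from the one-variable Morse lemma with parameters, and expresses the fold structure used in \cite{PU,PSU}. Formula \eqref{eq:model} is the usual series for an incomplete Beta function, and the Gamma quotient $B(-z,\frac12)$ also appears in the leading coefficients found for the disk in \cite{Ha}. For $I^\phi$ we use the rescaling and symmetry argument of \cite{MNP,MM}, which is already short. The contribution here is the reduction of the backprojection theorem, on a general manifold, to \eqref{eq:model}.

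\section{Statement of the main results}\label{sec:main}

\subsection{Preliminaries: polyhomogeneous functions}\label{sec:prelim}

An \emph{index set} is a set $E\subset\Cm\times\Nm_0$ which has finitely many elements in each region $\Re z\le C$, and which contains $(z,\ell)$ whenever it contains $(z,k)$ and $0\le\ell\le k$. It is a $C^\infty$-index set if it is stable under $z\mapsto z+1$, and a $C^\infty_\alpha$-index set if it is stable under $z\mapsto z+2$.

Let $Y$ be a compact manifold with boundary, with interior $Y^o$ and collar coordinates $(x,y)\in[0,\varepsilon)\times\partial Y$. Write $\dot C^N$ for the $C^N$ functions whose derivatives of order $\le N$ vanish on $\partial Y$. A function $f\in C^\infty(Y^o)$ belongs to $\A^E_\phg(Y)$ if for every $N$ there is a finite sum over pairs $(z,\ell)\in E$ such that, near $\partial Y$,
\begin{equation}\label{eq:phg}
f-\sum f_{z,\ell}(y)\,x^z\log^\ell x\ \in\ \dot C^N,\qquad f_{z,\ell}\in C^\infty(\partial Y).
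\end{equation}
The coefficients with $\Re z\le N$ are determined by $f$, so these sums define a single asymptotic series. The definition is equivalent to the one with conormal remainders used in \cite{MM}: a conormal function of order $N+1$ lies in $\dot C^N$, and the derivatives of order $j\le N$ of an element of $\dot C^N$ are $O(x^{N-j})$.

If $E\supset\Nm_0\times\{0\}$, it suffices to check \eqref{eq:phg} with $C^N$ in place of $\dot C^N$. Indeed, one then subtracts the Taylor polynomial in $x$ of the remainder. The resulting coefficient of $x^j$ is of class $C^{N-j}$ and does not depend on $N\ge j$, so it is smooth.

\paragraph{Collar coordinates.}
Fix a boundary defining function $\rho$ on $M$ which equals $d_g(\cdot,\partial M)$ near $\partial M$. We use boundary normal coordinates $(\rho,y)$ on $M$, and regard $\rho$ also as a function on $SM$. On $\partial_+SM$ we use coordinates $(\tau,\omega)$, where $\omega$ is any smooth map from a neighborhood of $\partial_0SM$ in $\partial SM$ to $\partial_0SM$ such that
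\begin{equation}\label{eq:omega}
\omega|_{\partial_0SM}=\mathrm{id},\qquad\omega\circ\alpha=\omega.
\end{equation}
The particular map chosen in \cite{MM} is of this kind, see Remark \ref{rem:midpoint}. For a $C^\infty_\alpha$-index set $E$, we denote by $\A^E_{\phg,\alpha}(\partial_+SM)$ the space defined by \eqref{eq:phg} in the coordinates $(\tau,\omega)$.

\subsection{Main results}

The two statements below are Theorems 2.1 and 2.2 of \cite{MM}, with the constants corrected as explained in Remark \ref{rem:constants}. Throughout, $B(a,b)=\Gamma(a)\Gamma(b)/\Gamma(a+b)$.

\paragraph{Weighted X-ray transforms.}

\begin{Theorem}\label{thm:forward}
Let $\phi\in C^\infty(SM)$, and let $E$ be a $C^\infty$-index set with $\Re z>-1$ for all $(z,\ell)\in E$. Then
\[
I^\phi\big(\A^E_\phg(SM)\big)\subset\A^{E'}_{\phg,\alpha}(\partial_+SM),\qquad E'=\{(2z+1,\ell):(z,\ell)\in E\}.
\]
For $\Re\gamma>-1$, $k\in\Nm_0$ and $h\in C^\infty(SM)$, one has
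\[
I^\phi(h\rho^\gamma\log^k\rho)\sim\sum_{p\ge0}\sum_{\ell=0}^k a_{2\gamma+1+2p,\ell}(\omega)\,\tau^{2\gamma+1+2p}\log^\ell\tau,
\]
with leading coefficient
\begin{equation}\label{eq:forwardcoef}
a_{2\gamma+1,k}(\omega)=2^k\,h(\omega)\,\phi(\omega)\,\big(\two(\omega)/2\big)^\gamma\,B(\gamma+1,\gamma+1).
\end{equation}
\end{Theorem}

Since $h$ is arbitrary, the expansion also covers terms written with a cutoff or with another boundary defining function.

\paragraph{Backprojection operator.}
For $\gamma\in\Cm$ and $k\in\Nm_0$, put $z_0=\frac{\gamma+1}2$ and
\begin{equation}\label{eq:E}
E_{\gamma,k}=\begin{cases}
(z_0+\Nm_0)\times\{0,\dots,k-1\}, & \gamma\in2\Nm_0,\\
(z_0+\Nm_0)\times\{0,\dots,k\}\ \cup\ \big(\Nm_0\cap(z_0+\Nm_0)\big)\times\{k+1\}, & \gamma\in2\Zm+1,\\
(z_0+\Nm_0)\times\{0,\dots,k\}, & \text{otherwise}.
\end{cases}
\end{equation}
This set is empty if $\gamma\in2\Nm_0$ and $k=0$. In all other cases we define its leading pair $(z_0,\ell_0)$ and a nonzero constant $c_{\gamma,k}$ as follows, with $m\in\Nm_0$:
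\begin{equation}\label{eq:c}
\begin{aligned}
&\gamma=2m: &&\ell_0=k-1, && c_{\gamma,k}=k\pi\,\frac{4^{m+1}}{m+1}\binom{2m+2}{m+1}^{-1},\\
&\gamma=2m-1: &&\ell_0=k+1, && c_{\gamma,k}=-\frac{4^{-m}}{k+1}\binom{2m}{m},\\
&\gamma\notin\Nm_0-1: &&\ell_0=k, && c_{\gamma,k}=B(-z_0,\tfrac12).
\end{aligned}
\end{equation}

\begin{Theorem}\label{thm:back}
Let $\gamma\in\Cm$, $k\in\Nm_0$ and $a\in C^\infty(\partial_0SM)$. Suppose that $\psi$ is smooth on $(\partial_+SM)^o$ and equals $a(\omega)\tau^\gamma\log^k\tau$ near $\partial_0SM$. Then $\adj\psi$ is polyhomogeneous on $M$ with index set $(\Nm_0\times\{0\})\cup E_{\gamma,k}$. If $E_{\gamma,k}\ne\emptyset$, the coefficient of $\rho^{z_0}\log^{\ell_0}\rho$ is
\begin{equation}\label{eq:backcoef}
a_{z_0,\ell_0}(y)=2^{\frac{3\gamma+1}2-k}\,c_{\gamma,k}\int_{S_y(\partial M)}a(y,w)\,\two(y,w)^{\frac{1-\gamma}2}\,dS_y(w).
\end{equation}
\end{Theorem}

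Here $dS_y$ is the standard measure on the unit sphere of $T_y\partial M$, which is counting measure when $d=2$.

\begin{Remark}\label{rem:constants}
The index sets above are exactly those of \cite{MM}. The coefficients \eqref{eq:forwardcoef} and \eqref{eq:backcoef} are those printed in the arXiv version of \cite{MM}, multiplied by $2^{-\gamma}$ and $2^{(\gamma+3)/2}$ respectively. Closed formulas on the Euclidean disk show that these factors are needed, see Appendix \ref{sec:disk}. They do not affect arguments which use only that the constants are nonzero.
\end{Remark}

\subsection{A consequence}

As in \cite[Remark 2.3]{MM}, Theorem \ref{thm:back} extends from single terms to full expansions.

\begin{Corollary}\label{cor:spaces}
For every $C^\infty_\alpha$-index set $E$,
\[
\adj\big(\A^E_{\phg,\alpha}(\partial_+SM)\big)\subset\A^{E''}_\phg(M),\qquad
E''=(\Nm_0\times\{0\})\cup\bigcup_{(\gamma,k)\in E}E_{\gamma,k}.
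\]
\end{Corollary}

\paragraph{Structure of the article.}
Section \ref{sec:coords} constructs the coordinates. Theorem \ref{thm:forward} is proved in Section \ref{sec:proofforward}. Section \ref{sec:proofback} reduces Theorem \ref{thm:back} and Corollary \ref{cor:spaces} to a lemma on integrals in one variable, which is proved in Section \ref{sec:prooflemma}. Appendix \ref{sec:disk}, which is not used in the proofs, checks the constants and the sharpness of $E_{\gamma,k}$ on the disk.

\section{Special coordinates near the glancing set}\label{sec:coords}

\subsection{Preliminaries: transversality and the fibers of $SM$}\label{sec:fibers}

Extend $(M,g)$ across its boundary to a manifold $\widetilde M$, and extend $\rho$ as the signed distance. Let $X$ be the generator of the geodesic flow and put $\mu=X\rho=g(v,\nabla\rho)$. Then $\partial_0SM=\{\rho=\mu=0\}$, and
\begin{equation}\label{eq:convex}
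X\mu=X^2\rho=-\two<0\quad\text{on }\partial_0SM.
\end{equation}
A geodesic tangent to $\partial M$ therefore leaves $M$ at once in both directions. Every other maximal geodesic of $M$ meets $\partial M$ only at its two ends, and does so transversally. By the implicit function theorem, $\tau$ and $\foot$ are smooth on $SM\setminus\partial_0SM$, and $\foot$ maps this set into $(\partial_+SM)^o$.

An almost glancing unit vector at $x=(\rho,y)$ can be written uniquely as $\mu\nabla\rho+\sqrt{1-\mu^2}\,w_\rho$, where $w_\rho$ is the parallel transport of some $w\in S_y(\partial M)$ along the normal geodesic. This gives coordinates $(\rho,\mu,y,w)$ on $S\widetilde M$ near $\partial_0SM$, in which
\begin{equation}\label{eq:sphere}
dS_x=(1-\mu^2)^{\frac{d-3}2}\,d\mu\,dS_y(w).
\end{equation}

\subsection{A normal form for short geodesics}

\begin{Lemma}\label{lem:normal}
Near $\partial_0SM$ in $S\widetilde M$ there are coordinates $(r,s,\eta)\in\Rm\times\Rm\times\partial_0SM$, equal to $(0,0,\mathrm{id})$ on $\partial_0SM$, in which
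\[
\rho=r-s^2,\qquad X=-\kappa\,\partial_s.
\]
The function $\kappa$ is smooth and positive, and $\kappa=\sqrt{\two/2}$ on $\partial_0SM$.
\end{Lemma}

\begin{proof}
By \eqref{eq:convex}, $X$ is transversal to the hypersurface $\{\mu=0\}$ along the compact set $\partial_0SM$. By the inverse function theorem, each nearby point is uniquely $\varphi_{-t}(\zeta)$ with $\mu(\zeta)=0$ and $t$ small, and $(t,\zeta)$ depends smoothly on the point. Let $r$ and $\eta$ be the values of $\rho$ and $(y,w)$ at $\zeta$. In the coordinates $(r,t,\eta)$ we have $X=-\partial_t$, and at $t=0$ we have $\rho=r$ and $\partial_t\rho=0$. Taylor's formula gives $\rho=r-t^2G$ with $G$ smooth, and $G=\two/2$ on $\partial_0SM$ by \eqref{eq:convex}. Take $s=t\sqrt G$ and $\kappa=\partial_ts$.
\end{proof}

In these coordinates $SM=\{s^2\le r\}$. For small $r$, a geodesic is a segment on which $(r,\eta)$ is fixed and $s$ decreases from $\sqrt r$ to $-\sqrt r$. On $\partial SM=\{r=s^2\}$ we use the coordinates $(\sigma,\eta)$, where $\sigma$ is the restriction of $s$. Then $\partial_+SM=\{\sigma\ge0\}$ and
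\begin{equation}\label{eq:maps}
\alpha(\sigma,\eta)=(-\sigma,\eta),\qquad\foot(r,s,\eta)=(\sqrt r,\eta).
\end{equation}
Arclength along a geodesic is $|ds|/\kappa$, so the substitution $s=\sigma u$ gives
\begin{equation}\label{eq:I}
I^\phi f(\sigma,\eta)=\sigma\int_{-1}^1\frac{\phi f}{\kappa}(\sigma^2,\sigma u,\eta)\,du.
\end{equation}
In particular, taking $\phi f\equiv1$,
\begin{equation}\label{eq:T}
\tau=\sigma T,\qquad T(\sigma,\eta):=\int_{-1}^1\frac{du}{\kappa(\sigma^2,\sigma u,\eta)},\qquad T|_{\partial_0SM}=\frac2\kappa=\sqrt{8/\two}.
\end{equation}
Finally $\mu=X\rho=2\kappa s$, so $d\mu=2\kappa\,ds$ at points of $\partial_0SM$. Hence $(\rho,s,y,w)$ are also coordinates near $\partial_0SM$, and \eqref{eq:sphere} becomes
\begin{equation}\label{eq:J}
dS_x=J\,ds\,dS_y(w),\qquad J\text{ smooth},\qquad J|_{\partial_0SM}=2\kappa=\sqrt{2\,\two}.
\end{equation}

\subsection{Even functions}

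Call a function $b$ \emph{even} if it is smooth near $\partial_0SM$ in $\partial SM$ and $b(-\sigma,\eta)=b(\sigma,\eta)$. For $a\in C^\infty(\partial_0SM)$, the function $a(\omega)$ is even by \eqref{eq:omega}. The positive function $T$ is even, as the substitution $u\mapsto-u$ shows.

\begin{Lemma}\label{lem:even}
Let $b$ be even. Then
\begin{itemize}
\item[(i)] the Taylor series of $b$ in the coordinates $(\tau,\omega)$ contains only even powers of $\tau$;
\item[(ii)] $b\circ\foot$ is smooth near $\partial_0SM$ in $SM$.
\end{itemize}
\end{Lemma}

Part (ii) is the smoothness result of \cite{PU}. Its proof is the easy half of Whitney's theorem on even functions \cite{Wh}.

\begin{proof}
(i) By \eqref{eq:omega}, $(\sigma T,\omega)$ are coordinates on $\partial SM$ near $\partial_0SM$, and $\alpha$ acts in them by changing the sign of the first one. On $\partial_+SM$ they equal $(\tau,\omega)$.

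(ii) A smooth odd function is smoothly divisible by $\sigma$, so $D=(2\sigma)^{-1}\partial_\sigma$ maps even functions to even functions. For $r>0$ we have $\partial_r^j\,[b(\sqrt r,\eta)]=(D^jb)(\sqrt r,\eta)$. Thus all derivatives of $b(\sqrt r,\eta)$ in $(r,\eta)$ extend continuously to $r=0$. Now use \eqref{eq:maps}, recalling that $r\ge\rho\ge0$ on $SM$.
\end{proof}

\begin{Remark}\label{rem:midpoint}
The simplest map satisfying \eqref{eq:omega} is $\omega=\eta$. In \cite{MM}, $\omega$ is instead the unit tangent vector at the midpoint of the short geodesic of $\partial M$ running from the entry point to the exit point. This is $\alpha$-invariant by definition, and we check that it extends smoothly by the identity on $\partial_0SM$. For $(x,v)\in\partial SM$ with coordinates $(\sigma,\eta)$, the other endpoint is $x'=\exp_x(\sigma Tv)$. The vector $(\exp_x^{\partial M})^{-1}(x')$ is smooth and vanishes at $\sigma=0$, so it equals $\sigma V$ with $V$ smooth. Comparing first-order terms gives $V=Tv\ne0$ at $\sigma=0$. With $\varphi^\partial$ the geodesic flow of $\partial M$, we have $\omega=\varphi^\partial_{\sigma|V|/2}(x,V/|V|)$ for both signs of $\sigma$, which proves the claim.
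\end{Remark}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The weighted X-ray transform - Proof of Theorem \ref{thm:forward}}\label{sec:proofforward}

We start with $f=h\rho^\gamma\log^k\rho$. For $(x,v)\in(\partial_+SM)^o$ and $0\le u\le1$, transversality gives $\rho(\varphi_{u\tau}(x,v))=u(1-u)H(x,v,u)$ with $H$ smooth and positive. Substituting $t=u\tau$ in the definition of $I^\phi f$ shows that it is smooth on $(\partial_+SM)^o$.

Near $\partial_0SM$ we use \eqref{eq:I}, in which $\rho=\sigma^2(1-u^2)$. It gives
\[
I^\phi(h\rho^\gamma)=\tau^{2\gamma+1}b_\gamma,\qquad
b_\gamma:=T^{-2\gamma-1}\int_{-1}^1(1-u^2)^\gamma\,\frac{\phi h}{\kappa}(\sigma^2,\sigma u,\eta)\,du.
\]
For $\Re\gamma>-1$ we may differentiate under the integral in $\sigma$, $\eta$ and $\gamma$. The substitution $u\mapsto-u$ shows that $b_\gamma$ and its $\gamma$-derivatives are even. Applying $\partial_\gamma^k$, we obtain
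\[
I^\phi(h\rho^\gamma\log^k\rho)=\tau^{2\gamma+1}\sum_{\ell=0}^k\binom k\ell(2\log\tau)^\ell\,\partial_\gamma^{k-\ell}b_\gamma,
\]
and Lemma \ref{lem:even}(i) gives the expansion. Since $\int_{-1}^1(1-u^2)^\gamma du=2^{2\gamma+1}B(\gamma+1,\gamma+1)$, and $T=2/\kappa$ on $\partial_0SM$, we have $b_\gamma=\phi h\kappa^{2\gamma}B(\gamma+1,\gamma+1)$ there. This proves \eqref{eq:forwardcoef}.

For each $N$, a general $f\in\A^E_\phg(SM)$ is a finite sum of such terms, with $(\gamma,k)\in E$, plus a remainder $R\in\dot C^N$. The terms contribute only pairs in $E'$, because $E$ is a $C^\infty$-index set. The function $I^\phi R$ is $C^N$ on $\partial_+SM$ and is $O(\sigma^{2N+1})$ by \eqref{eq:I}, so it lies in $\dot C^N$. \qed

\subsection{The backprojection - Proof of Theorem \ref{thm:back} and Corollary \ref{cor:spaces}}\label{sec:proofback}

All the analysis is contained in the following lemma, which is proved in Section \ref{sec:prooflemma}.

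\begin{Lemma}\label{lem:integral}
Let $0<\delta\le\frac12$, and let $A(\rho,s,y)$ be smooth on $[0,\delta)\times\Rm\times\partial M$ and zero for $|s|\ge\delta$. For $\gamma\in\Cm$ and $k\in\Nm_0$, the function
\[
(\rho,y)\longmapsto\int_\Rm r^{\gamma/2}\log^kr\ A(\rho,s,y)\,ds,\qquad r=\rho+s^2,
\]
is polyhomogeneous at $\rho=0$ with index set $(\Nm_0\times\{0\})\cup E_{\gamma,k}$. If $E_{\gamma,k}\ne\emptyset$, the coefficient of $\rho^{z_0}\log^{\ell_0}\rho$ is $c_{\gamma,k}A(0,0,y)$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:back}]
By Section \ref{sec:fibers}, $\psi\circ\foot$ is smooth on $SM\setminus\partial_0SM$, so $\adj\psi$ is smooth on $M^o$. Near $\partial_0SM$, insert $\tau=\sigma T$ into $\psi$ and use \eqref{eq:maps} to get
\begin{equation}\label{eq:pullback}
\psi\circ\foot=\sum_{\ell=0}^k r^{\gamma/2}\log^\ell r\ (b_\ell\circ\foot),\qquad
b_\ell:=2^{-\ell}\binom k\ell a(\omega)\,T^\gamma\log^{k-\ell}T.
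\end{equation}
Each $b_\ell$ is even, so $b_\ell\circ\foot$ is smooth by Lemma \ref{lem:even}(ii).

Choose $\delta\le\frac12$ so that \eqref{eq:J} and \eqref{eq:pullback} hold for $\rho,|s|\le\delta$, and choose $\chi\in C_c^\infty((-\delta,\delta))$ equal to $1$ near $0$. Over $\{\rho<\delta\}$, extend $\chi(s)$ by zero to the whole of each fiber. Then $(1-\chi(s))\,\psi\circ\foot$ is smooth up to the boundary, and so is its integral over the fibers. Hence, modulo a smooth function,
\[
\adj\psi(\rho,y)=\sum_{\ell=0}^k\int_\Rm r^{\gamma/2}\log^\ell r\ A_\ell(\rho,s,y)\,ds,\qquad
A_\ell:=\chi(s)\int_{S_y(\partial M)}(b_\ell\circ\foot)\,J\,dS_y(w).
\]
Lemma \ref{lem:integral} applies to each term. For $\ell<k$, the set $E_{\gamma,\ell}$ is contained in $E_{\gamma,k}$. Neither it nor $\Nm_0\times\{0\}$ contains the leading pair $(z_0,\ell_0)$ of $E_{\gamma,k}$. This gives the index set, and shows that $a_{z_0,\ell_0}(y)=c_{\gamma,k}A_k(0,0,y)$. By \eqref{eq:T} and \eqref{eq:J},
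\[
A_k(0,0,y)=2^{-k}\int_{S_y(\partial M)}a\,(8/\two)^{\gamma/2}\,(2\,\two)^{1/2}\,dS_y(w),
\]
which is \eqref{eq:backcoef}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spaces}]
For each $N$, an element of $\A^E_{\phg,\alpha}(\partial_+SM)$ is a finite sum of functions covered by Theorem \ref{thm:back}, plus a remainder $R\in\dot C^{2N}$ which is smooth in the interior. Since $\partial_r$ acts as $(2\sigma)^{-1}\partial_\sigma$, the derivatives of $R(\sqrt r,\eta)$ of order $\le N$ tend to $0$ as $r\to0$. Thus $R\circ\foot\in C^N(SM)$ and $\adj R\in C^N(M)$, which suffices by Section \ref{sec:prelim}.
\end{proof}

\subsection{The model integral - Proof of Lemma \ref{lem:integral}}\label{sec:prooflemma}

\paragraph{Constant amplitude.}
Recall that $(1-t)^{-1/2}=\sum_np_nt^n$ for $|t|<1$, with $0<p_n=O(n^{-1/2})$. For $0<\rho<1$ and $z\in\Cm$, take $r=\rho+s^2$ as the variable of integration in $K_z$:
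\[
K_z(\rho)=\int_\rho^1r^{z-1}\Big(1-\frac\rho r\Big)^{-1/2}dr
=\sum_{n\ge0}p_n\rho^n\int_\rho^1r^{z-n-1}\,dr.
\]
Termwise integration is allowed because $p_n>0$ and the first integral converges absolutely. This proves \eqref{eq:model}, where a term with $n=z$ is understood as a limit. The series converges locally uniformly in $z$, so it can be differentiated termwise in $z$. For $z\notin\Nm_0$ it splits as
\begin{equation}\label{eq:split}
K_z(\rho)=\beta(z)\rho^z-\sum_{n\ge0}\frac{p_n\rho^n}{n-z},\qquad
\beta(z):=\sum_{n\ge0}\frac{p_n}{n-z}=\frac{\sqrt\pi\,\Gamma(-z)}{\Gamma(\frac12-z)}.
\end{equation}
The last equality holds for $\Re z<0$, where the sum is $\int_0^1t^{-z-1}(1-t)^{-1/2}dt=B(-z,\frac12)$, and elsewhere by analytic continuation.

We claim that for all $z\in\Cm$ and $k\in\Nm_0$ there is a polynomial $Q_{z,k}$ such that
\begin{equation}\label{eq:Q}
\int_{r\le1}r^{z-1/2}\log^kr\,ds=\partial_z^kK_z(\rho)=\rho^z\,Q_{z,k}(\log\rho)+(\text{a power series in }\rho),
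\end{equation}
the power series being convergent for $|\rho|<1$. For $z\notin\Nm_0$ this follows from \eqref{eq:split}, with
\[
Q_{z,k}(\lambda)=\beta(z)\lambda^k+k\beta'(z)\lambda^{k-1}+\dots+\beta^{(k)}(z).
\]
There are three cases.

\smallskip
\noindent{\bf Case $2z\notin\Nm_0$.} Here $\beta(z)\ne0$. So $Q_{z,k}$ has degree $k$ and leading coefficient $B(-z,\frac12)$.

\smallskip
\noindent{\bf Case $z=m+\frac12$, $m\in\Nm_0$.} Here $\beta(z)=0$, so $Q_{z,0}=0$. Since $(1/\Gamma)'(-m)=(-1)^mm!$ and $\Gamma(-m-\frac12)=(-4)^{m+1}\sqrt\pi\,(m+1)!/(2m+2)!$, the polynomial $Q_{z,k}$ has, for $k\ge1$, degree $k-1$ and leading coefficient
\[
k\beta'(m+\tfrac12)=k\pi\,\frac{4^{m+1}}{m+1}\binom{2m+2}{m+1}^{-1}.
\]

\noindent{\bf Case $z=m\in\Nm_0$.} The terms with $n\ne m$ split as in \eqref{eq:split}, with coefficients holomorphic near $z=m$. They contribute a power series, and $\rho^m$ times a polynomial of degree $\le k$ in $\log\rho$. The term $n=m$ contributes
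\[
p_m\rho^m\int_\rho^1\log^kr\,\frac{dr}r=-\frac{p_m}{k+1}\,\rho^m\log^{k+1}\rho.
\]
So \eqref{eq:Q} holds here too, and $Q_{m,k}$ has degree $k+1$ and leading coefficient $-p_m/(k+1)$.

\smallskip
In particular, when $E_{\gamma,k}\neq\emptyset$, the leading term of $Q_{z_0,k}(\lambda)$ is $c_{\gamma,k}\lambda^{\ell_0}$, with the values in \eqref{eq:c}.

\paragraph{General amplitude.}
The integral in the lemma is smooth for $\rho>0$. Since $r<1$ on the support of $A$, we may restrict it to $\{r\le1\}$, which is the interval $|s|\le\sqrt{1-\rho}$. Fix $N$ and an integer $L>3N+2+|\gamma|$. Write $A=P+R$, where $P$ is the Taylor polynomial of degree $L-1$ in $(\rho,s)$ at $(0,0)$.

For $0<r\le1$ we have $\rho,|s|\le\sqrt r$. Hence, as $r\to0$, the derivatives of order $\le N$ of $R$ are $O(r^{(L-N)/2})$, while those of $r^{\gamma/2}\log^kr$ are $O(r^{\Re\gamma/2-N-1})$. By the choice of $L$, all derivatives of order $\le N$ of the product tend to $0$ with $r$. The product is therefore $C^N$ up to $\rho=0$, and so is its integral over $|s|\le\sqrt{1-\rho}$.

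The odd powers of $s$ in $P$ integrate to zero. In the even powers, substitute $s^2=r-\rho$. This gives a finite sum $\sum A_{ij}(y)\rho^ir^j$ with smooth coefficients and $A_{00}(y)=A(0,0,y)$. By \eqref{eq:Q},
\begin{equation}\label{eq:final}
\int_\Rm r^{\gamma/2}\log^kr\ A\,ds\ -\ \sum_{i,j}A_{ij}(y)\,\rho^{z_0+i+j}\,Q_{z_0+j,k}(\log\rho)\ \in\ C^N.
\end{equation}
The degree of $Q_{z_0+j,k}$ is at most $k$ unless $z_0+j\in\Nm_0$, when it is $k+1$. If $\gamma\in2\Nm_0$, it is less than $k$ for every $j$. So all pairs occurring in the sum lie in the set $E_{\gamma,k}$ of \eqref{eq:E}. Since $N$ is arbitrary, Section \ref{sec:prelim} gives the asserted index set. Finally, $(z_0,\ell_0)\notin\Nm_0\times\{0\}$, and only the term $i=j=0$ has exponent $z_0$. The coefficient of $\rho^{z_0}\log^{\ell_0}\rho$ is thus $c_{\gamma,k}A(0,0,y)$. \qed

\begin{Remark}
Formula \eqref{eq:final} expresses every coefficient of $\adj\psi$ with index outside $\Nm_0\times\{0\}$ through finitely many derivatives of the amplitudes $A_\ell$ at $\rho=s=0$. These coefficients are therefore local.
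\end{Remark}

\appendix

\section{Constants and sharpness on the Euclidean disk}\label{sec:disk}

Let $M$ be the unit disk. Then $\two=1$, each $S_y(\partial M)$ has two points, and $\varrho:=1-|x|^2=2\rho-\rho^2$. The chord through $x$ at angle $\vartheta$ to the radius has length $2\sqrt{1-|x|^2\sin^2\vartheta}$.

\paragraph{Constants.}
The following classical integrals test Theorem \ref{thm:forward} and the three cases of \eqref{eq:c}. Here $\mathbf E$ is the complete elliptic integral of the second kind.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
\text{exact formula}&\text{term}&\text{its coefficient}&\text{value from \cite{MM}}\\\hline
I_0\varrho=\tau^3/6&\tau^3&1/6&1/3\\
\adj\log\tau=2\pi\log(1+\sqrt\varrho)&\rho^{1/2}&2\sqrt2\,\pi&\pi\\
\adj\tau=8\,\mathbf E(|x|)&\rho\log\rho&-4&-1\\
\adj\tau^{-2}=\pi/(2\sqrt\varrho)&\rho^{-1/2}&\pi/(2\sqrt2)&\pi/4
\end{array}
\]
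The third column agrees with \eqref{eq:forwardcoef} and \eqref{eq:backcoef}.

The discrepancy has a single source. In \cite[\S3.2]{MM}, the factor $F$ in $\rho(\varphi_{u\tau})=F\tau^2u(1-u)$ is given the value $\two$ on the glancing set. The correct value is $\two/2$, because $X^2\rho=-\two$ there. This factor enters the two leading coefficients with exponents $\gamma$ and $-z_0-1$, which accounts for Remark \ref{rem:constants}. To compare the last line of \eqref{eq:c} with \cite{MM}, use the duplication formula $B(-z_0,\frac12)=2^{-\gamma-2}B(-z_0,-z_0)$.

\paragraph{Sharpness.}
Take $a\equiv1$ on the disk and suppose $E_{\gamma,k}\ne\emptyset$. Since $c_{\gamma,k}\ne0$, the pair $(z_0,\ell_0)$ occurs in $\adj\psi$. It generates $E_{\gamma,k}$ as a $C^\infty$-index set unless $z_0$ is a negative integer, in which case $(0,k+1)$ is a second generator. To see that this pair occurs too, put $s=|x|\cos\vartheta$ and $r=\varrho+s^2$. The chord length is $2\sqrt r$, and $|d\vartheta|=(1-r)^{-1/2}|ds|$. Near $r=0$, the amplitude of $r^{\gamma/2}\log^kr$ is therefore $2^{\gamma+1-k}\sum_jp_jr^j$. Apply \eqref{eq:final} with $\varrho$ in place of $\rho$. Only the term $j=-z_0$ contributes to $\varrho^0\log^{k+1}\varrho$, and its contribution is nonzero. Hence $E_{\gamma,k}$ cannot be replaced by a smaller $C^\infty$-index set in Theorem \ref{thm:back}.

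\begin{thebibliography}{99}

\bibitem{EG} N.~Eptaminitakis and H.~Grebnev, \emph{The non-Abelian X-ray transform on simple asymptotically hyperbolic surfaces}, arXiv:2611.02264 (2026).

\bibitem{Ha} S.~Hansen, \emph{Polyhomogeneous mapping properties of the Radon transform and backprojection operator on the unit ball}, arXiv:2603.10804 (2026).

\bibitem{Ka} A.~Katsevich, \emph{New range theorems for the dual Radon transform}, Trans. Amer. Math. Soc., 353 (2001), pp.~1089--1102.

\bibitem{MM} R.~Mazzeo and F.~Monard, \emph{Double b-fibrations and desingularization of the X-ray transform on manifolds with strictly convex boundary}, J. \'Ec. polytech. Math., 11 (2024), pp.~809--847. Numbering and formulas are quoted from arXiv:2112.14904.

\bibitem{Me} R.~B.~Melrose, \emph{Calculus of conormal distributions on manifolds with corners}, Internat. Math. Res. Notices, (1992), pp.~51--61.

\bibitem{Mo} F.~Monard, \emph{Non-standard Sobolev scales and the mapping properties of the X-ray transform on manifolds with strictly convex boundary}, arXiv:2308.02367 (2023).

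\bibitem{MNP} F.~Monard, R.~Nickl and G.~P.~Paternain, \emph{Statistical guarantees for Bayesian uncertainty quantification in nonlinear inverse problems with Gaussian process priors}, Ann. Statist., 49 (2021), pp.~3255--3298.

\bibitem{PSU} G.~P.~Paternain, M.~Salo and G.~Uhlmann, \emph{Geometric Inverse Problems, with Emphasis on Two Dimensions}, Cambridge University Press, 2023.

\bibitem{PU} L.~Pestov and G.~Uhlmann, \emph{Two dimensional compact simple Riemannian manifolds are boundary distance rigid}, Ann. of Math., 161 (2005), pp.~1093--1110.

\bibitem{Wh} H.~Whitney, \emph{Differentiable even functions}, Duke Math. J., 10 (1943), pp.~159--160.

\end{thebibliography}

\end{document}
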